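\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
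\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Polynomial sections and normal BGG solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of \v Cap, Gover and Hammerl, normal solutions of first BGG equations are polynomial in the normal coordinates and normal frames of a parabolic geometry, with degree at most the length $N$ of the grading of the underlying representation. We find the exact degree and prove a converse.

The degree is the value of the highest weight on the characteristic of the Richardson orbit. It is attained by every non-zero normal solution on every geometry, and it can be much smaller than $N$. Conversely, a section that is polynomial in all normal frames is given in each of them by a solution on the homogeneous model. We characterise these sections by a first order condition on a tractor field. Outside an explicit list of parabolic subalgebras, this condition says that the section is a normal solution. On all parabolic geometries, the normal solutions are exactly the sections that are polynomial along the flows of all nilpotent constant vector fields.
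\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Many overdetermined equations of differential geometry, including the Killing equation, the conformal Killing equation and the equation for Einstein scales, are first BGG equations of a parabolic geometry \cite{CSS,CD}. For geometries of type $(G,P)$ there is one such equation for each irreducible representation $\V$ of $G$. Its unknown is a section of the irreducible quotient $\cH_0M$ of the tractor bundle $\cV M$. Projections of parallel tractor fields are solutions, and these solutions are called normal. On the homogeneous model $G/P$ there are no others.

\v Cap, Gover and Hammerl discovered that normal solutions are polynomial, first for projective structures \cite{CGH-proj} and then in general \cite{CGH}. Each point of the Cartan bundle determines normal coordinates and normal frames. If $\V=\V_0\oplus\dots\oplus\V_N$ is the natural grading, the main theorem of \cite{CGH} states that the coefficients of a normal solution in a normal frame are polynomials of degree at most $N$ in the normal coordinates. The same polynomials describe a solution on $G/P$, which is the analytic side of the curved orbit decompositions of \cite{CGH-hol}. Gregorovi\v c and Zalabov\'a \cite{GZ} have applied this description to homogeneous geometries. In a related direction, Gover, Snell and Taghavi-Chabert \cite{GST} construct first integrals of distinguished curves from normal solutions, and observe that for some equations normality is not needed. We know of no sharper bound on the degree, and of no converse to the theorem.

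The aim of this article is to make both the bound and the hypothesis optimal. The correct degree is
\[
d=\lambda(h),
\]
where $\lambda$ is the highest weight of $\V$ and $h$ is the characteristic of the Richardson orbit of $P$. On any connected geometry, every non-zero normal solution has degree exactly $d$ in a generic normal frame. For a $|k|$--grading one has $N/k\le d\le N$, and neither inequality can be improved in general. For example, almost Einstein scales of $(2,3,5)$ distributions are quadratic, although $N=4$.

The harder question is which sections are polynomial in all normal frames. Theorem \ref{thm:main} answers it for all $G$, $P$ and $\V$, assuming neither a differential equation nor a bound on the degree. They are the projections of the tractor fields $s$ for which $\nabla s$ lies in an explicit natural subbundle of $T^*M\otimes\cV M$. In particular, they have degree $d$ unless they vanish, and they solve the first BGG equation.

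In Theorem \ref{thm:class} we determine the parabolic subalgebras for which this subbundle is zero for every $\V$. The exceptions are a few infinite families and the $|1|$--gradings of $E_6$. In all other cases, which include conformal, CR and quaternionic contact structures and $(2,3,5)$ distributions, \emph{a section is a normal solution if and only if it is polynomial in every normal frame}. For projective structures this fails, as Section \ref{proj} shows. We do not decide whether it fails on some regular normal geometry in each of the other exceptional cases. However, Corollary \ref{cor:nil} characterises normal solutions by polynomiality for every type of geometry, using a larger family of curves.

The proof of the converse first reduces the problem, one homogeneity at a time, to a linear problem on the complexified model. This uses only brackets with fundamental vector fields, as in the semiholonomic Verma modules of Eastwood and Slov\'ak \cite{ES}. The linear problem is then solved by a compactness argument for rational curves of bounded degree, in the spirit of bend and break.

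\section{Polynomial sections}\label{s2}

We follow the conventions of \cite[Chapter 3]{CS} and \cite{CGH}. Regularity and normality of the Cartan connection are not needed, except to define the first BGG operator in Section \ref{bgg}.

\subsection{Graded representations and the degree}\label{alg}

Let $\fg=\fg_{-k}\oplus\dots\oplus\fg_k$ be a real $|k|$--graded semisimple Lie algebra with grading element $E$. Write $\fg_-$ and $\fp_+$ for its negative and positive parts, and put $\fp=\fg_0\oplus\fp_+$. Let $G$ be a Lie group with Lie algebra $\fg$ and let $P=G_0\ltimes\exp(\fp_+)$ be a parabolic subgroup.

Let $\V$ be a finite dimensional representation of $G$ that is irreducible under $\fg$. Number the eigenspaces of $E$ as $\V_0,\dots,\V_N$, so that $\fg_i\V_j\subset\V_{i+j}$. For any graded space, an upper index $\ell$ denotes the sum of the components of degree at least $\ell$. Let $\Pi:\V\to\HH_0:=\V/\V^1$ be the projection.

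The subspaces annihilated by $\fg_-$ and by $\fp_+$ are $\V_0$ and $\V_N$ respectively. The $\fg_0$--module $\V_0$ is irreducible and generates $\V$ under $\fp_+$. Hence every proper $\fp$--submodule of $\V$ lies in $\V^1$. Moreover,
\begin{equation}\label{inj}
v\in\V\text{ is determined by the polynomial } X\mapsto\Pi e^{-X}v\text{ on }\fg_- .
\end{equation}
Indeed, the vectors with vanishing polynomial form a $\fg_-$--invariant subspace that meets $\V_0$ trivially.

We will use the $P$--invariant cone of nilpotent elements
\[
\cC:=\Ad(P)\fg_-=\Ad(\exp\fp_+)\fg_-\subset\fg .
\]
Define $d$ to be the largest integer such that $X^d\neq0$ on $\V$ for some $X\in\fg_-$.

By Richardson's theorem \cite{Ri}, a unique nilpotent orbit in $\fg^\C$ meets $\fg_-^\C$ in a dense open subset. Its \emph{characteristic} $h$ is the dominant neutral element of an $\fsl_2$--triple through this orbit. Thus $h$ is given by the weighted Dynkin diagram of the orbit, see \cite{CM}.

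\begin{proposition}\label{prop:deg}
(1) If $\lambda$ is the highest weight of an irreducible summand of $\V^\C$, then $d=\lambda(h)$.

(2) For each $v\in\V\setminus\V^1$ there is $X\in\cC$ with $\Pi X^dv\neq0$.

(3) We have $N/k\le d\le N$.
\end{proposition}

\begin{proof}
(1) Either $\V^\C$ is irreducible or it is the sum of two conjugate irreducible modules. So $X^m$ vanishes on $\V$ for all $X\in\fg_-$ if and only if it vanishes on the given summand for all $X\in\fg_-^\C$. By density, it suffices to test an element of the Richardson orbit. By $\fsl_2$--theory, its highest non-zero power is given by the largest eigenvalue of $h$, which is $\lambda(h)$.

(2) The span of all $X^dw$ with $X\in\fg_-$ and $w\in\V$ is non-zero. It is invariant under $\exp(\fg_-)$, since this group normalises $\fg_-$. Hence it meets $\V_0$, so $\Pi X^d\neq0$ for some $X\in\fg_-$. The vectors annihilated by $\Pi X^d$ for all $X\in\cC$ therefore form a proper $P$--submodule, which lies in $\V^1$.

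(3) The upper bound is clear. For $0\neq v\in\V_N$ there are $m$ and $X\in\fg_-$ with $\Pi X^mv\ne0$, by \eqref{inj}. Then $mk\ge N$ and $m\le d$.
\end{proof}

Next consider the $P$--module $\W:=(\fg/\fp)^*\otimes\V$, whose elements we view as linear maps $\fg\to\V$ that vanish on $\fp$. The eigenspaces of $E$ in $\W$ are the spaces $\W_\ell$, $\ell\ge1$, of maps sending $\fg_i$ to $\V_{i+\ell}$ for all $i<0$. Define $\partial:\V\to\W$ by $(\partial v)(X)=Xv$ for $X\in\fg_-$. This map is $G_0$--equivariant and sends $\V_\ell$ to $\W_\ell$.

\begin{definition}
We put
\[
\K:=\{\psi\in\W:\ \Pi e^{-X}\psi(X)=0\text{ for all }X\in\cC\}.
\]
\end{definition}

This is a $P$--submodule, and hence a graded subspace. Since $\cC$ is a cone, $\Pi X^j\psi(X)=0$ for all $\psi\in\K$, $X\in\cC$ and $j\geq 0$.

\subsection{Tractors and normal frames}

Let $(p:\cG\to M,\omega)$ be a parabolic geometry of type $(G,P)$. We identify sections of associated bundles with $P$--equivariant functions on $\cG$. The modules $\V$, $\HH_0$, $\W$ and $\K$ induce bundles $\cV M$, $\cH_0M$, $T^*M\otimes\cV M$ and $\mathcal KM$.

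For $X\in\fg$ let $\tilde X=\omega^{-1}(X)$. If $f$ is equivariant, $A\in\fp$ and $b\in P$, then
\begin{gather}
\tilde Af=-Af,\qquad [\tilde A,\tilde X]=\widetilde{[A,X]},\label{fund}\\
(\tilde X^mf)(ub)=b^{-1}(\tilde Y^mf)(u)\quad\text{for }Y=\Ad(b)X.\label{equi}
\end{gather}
The tractor connection is given by $(\nabla s)(X)=\tilde Xs+Xs$. By induction on $m$,
\begin{equation}\label{iter}
\tilde X^ms=(-X)^ms+\sum_{i+j=m-1}(-X)^j(\tilde X^i\nabla s)(X).
\end{equation}
A \emph{normal solution} is a section $\Pi s$ of $\cH_0M$ with $\nabla s=0$.

A point $u\in\cG$ determines the normal chart $X\mapsto p(\Fl^{\tilde X}_1(u))$, defined near $0\in\fg_-$, and the flow also trivialises all associated bundles over this chart \cite[Section 2.3]{CGH}. In the resulting normal coordinates and normal frame, a section $\al$ is represented by the function
\[
\al_u(X):=\al\bigl(\Fl^{\tilde X}_1(u)\bigr).
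\]
We call $\al$ \emph{polynomial} if, for every $u\in\cG$, the function $\al_u$ is a polynomial near $0$.

\subsection{A rigidity lemma on the homogeneous model}\label{model}

In this subsection everything is complexified. Thus $G$ is the simply connected complex group and $P$ its parabolic subgroup. The equations defining $\K$ depend polynomially on a point of $\fp_+\times\fg_-$, so the complex version of $\K$ is the complexification of the real one.

Let $o\in G/P$ be the base point, let $G_-=\exp(\fg_-)$, and let $U=G_-o$ be the big cell. By the Borel--Weil theorem \cite{Bott}, the holomorphic sections of $\cH:=G\times_P\HH_0$ are exactly the functions $g\mapsto\Pi g^{-1}v$ with $v\in\V$.

For $\psi\in\W$ define $\Phi_\psi:G_-P\to\W$ by $\Phi_\psi(nb)=b^{-1}\psi$, where $n\in G_-$ and $b\in P$. Writing $L_X$ for the left invariant vector fields, put
\[
R_m(g,X):=\sum_{i+j=m-1}\Pi(-X)^j(L_X^i\Phi_\psi)(g)(X).
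\]

\begin{lemma}\label{lem:model}
Suppose that $R_m(1,X)=0$ for all $X\in\cC$ and all $m\ge m_0$. Then $\psi\in\K+\partial\V$.
\end{lemma}

\begin{proof}
For $n\in G_-$ and $b\in P$ we have
\begin{equation}\label{Requi}
R_m(ngb,X)=b^{-1}R_m(g,\Ad(b)X).
\end{equation}
So the hypothesis holds at every $g\in G_-P$. Define polynomial maps $F_g:\fg\to\HH_0$ by $F_g(X)=\sum_{1\le m<m_0}R_m(g,X)/m!$.

Let $\gamma_X(t)=e^{tX}o$. There is a holomorphic $\V$--valued one--form $\eta$ on $U$ whose value on $(g\gamma_X)'(0)$ is $g\bigl(\Phi_\psi(g)(X)\bigr)$. We claim that, for $X\in\cC$ and real $t$ with $g\gamma_X([0,t])\subset U$,
\begin{equation}\label{int}
F_g(tX)=\Pi e^{-tX}g^{-1}\int_{g\gamma_X|_{[0,t]}}\eta .
\end{equation}
Indeed, the right hand side equals $\int_0^t\Pi e^{-(t-\tau)X}\Phi_\psi(ge^{\tau X})(X)\,d\tau$. This is real analytic in $t$, and its $m$th derivative at $0$ is $R_m(g,X)$.

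Fix a Hermitian metric on $\cH$. For a map $F:\fg\to\HH_0$, let $\hat F(X)$ be the class of $(e^X,F(X))$ in the fibre of $\cH$ over $e^Xo$.

\smallskip
\emph{Step 1: each $\hat F_g$ is bounded on $\cC$.}
Embed $G/P$ equivariantly in a projective space, and embed that space in the Hermitian matrices by $[z]\mapsto zz^*/|z|^2$. Along $\gamma_X$, the real and imaginary parts of the matrix entries are rational functions of $t\in\R$ with values in $[-1,1]$. Since $X$ is nilpotent, their degrees are bounded independently of $X$. So are their numbers of intervals of monotonicity. Hence the paths $\gamma_X|_{[0,1]}$, $X\in\cC$, have uniformly bounded length.

Let $(X_\nu)$ be a sequence in $\cC$, and parametrise the corresponding paths with constant speed. By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which they converge uniformly to a Lipschitz path $\gamma$. Choose a Lipschitz lift $\tilde\gamma:[0,1]\to G$. The path $g\gamma$ leaves $U$ if and only if $g\in(G\setminus G_-P)\tilde\gamma(t)^{-1}$ for some $t$. Now $G\setminus G_-P$ is a finite union of submanifolds of real codimension at least two, so these $g$ form a null set.

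For any other $g$, the paths $g\gamma_{X_\nu}|_{[0,1]}$ eventually lie in a fixed compact subset of $U$. Their lengths are bounded, so the integrals of $\eta$ over them are bounded. By \eqref{int}, $\hat F_g(X_\nu)$ is the value of the global section of $\cH$ defined by $g^{-1}\int\eta$. Hence it is bounded too.

The polynomials $F$ of degree less than $m_0$ for which $\hat F(X_\nu)$ is bounded form a linear subspace of a finite dimensional space. This subspace is closed and contains $F_g$ for a dense set of $g$, so it contains $F_g$ for all $g\in G_-P$. Thus every sequence in $\cC$ has a subsequence on which $\hat F_g$ is bounded, which completes this step.

\smallskip
\emph{Step 2: there is $v(g)\in\V$ with $F_g(X)=\Pi e^{-X}g^{-1}v(g)$ for all $X\in\cC$.}
For $Z\in\fp_+$, the map $X\mapsto e^Xo$ identifies $\Ad(e^Z)\fg_-$ with the Zariski open set $e^ZU$. So $\hat F_g$ defines a bounded holomorphic section of $\cH$ over $e^ZU$, which extends to $G/P$ by Riemann's extension theorem. Hence there is $w(Z)\in\V$ with
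\[
F_g(X)=\Pi e^{-X}w(Z)\qquad\text{for }X\in\Ad(e^Z)\fg_- .
\]
By \eqref{inj}, $w$ is holomorphic on $\fp_+$. The supremum norm of the section defined by $w(Z)$ is at most $\sup_{\cC}|\hat F_g|$. By Liouville's theorem $w$ is constant, and we put $v(g)=gw$.

\smallskip
\emph{Step 3.}
By \eqref{inj} and \eqref{Requi}, $v$ is holomorphic and $v(ngb)=nv(g)$. So $v$ descends to $U$, and its differential at $o$ is $\partial v_0$, where $v_0=v(o)$. Let $X\in\cC$, and let $\sigma,t$ be small. Splitting the integral in \eqref{int} at $\sigma$ gives
\[
F_1((\sigma+t)X)=\Pi e^{-(\sigma+t)X}\int_{\gamma_X|_{[0,\sigma]}}\eta\ +\ F_{e^{\sigma X}}(tX).
\]
By Step 2 this means that
\[
\Pi e^{-(\sigma+t)X}\Bigl(v(\gamma_X(\sigma))-v_0+\int_{\gamma_X|_{[0,\sigma]}}\eta\Bigr)=0 .
\]
Differentiating at $\sigma=0$, we get $\Pi e^{-tX}(\partial v_0+\psi)(X)=0$. This is polynomial in $t$, so it holds for $t=1$. Thus $\psi+\partial v_0\in\K$.
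\end{proof}

\subsection{Reduction to the homogeneous model}

We return to a real parabolic geometry, and write $\overline\W=\W/\K$.

\begin{lemma}\label{lem:words}
Let $\varphi:\cG\to\overline\W^\ell$ be equivariant. Let $u\in\cG$, and let $\psi\in\W_\ell$ represent the component of degree $\ell$ of $\varphi(u)$. Let $X_1,\dots,X_i\in\fg$ be homogeneous, with degrees adding up to $q$. Then $\tilde X_1\cdots\tilde X_i\varphi$ has values in $\overline\W^{\ell+q}$. The component of degree $\ell+q$ of its value at $u$ is the class of $(L_{X_1}\cdots L_{X_i}\Phi_\psi)(1)$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear.

If $X_1\in\fg_-$, then $\tilde X_2\cdots\tilde X_i\varphi$ has values in $\overline\W^{\ell+q+1}$ by induction, and so does its derivative. On the other hand, $L_{X_2}\cdots L_{X_i}\Phi_\psi$ is invariant under left translation by $G_-$, so its derivative along $X_1$ vanishes at $1$. Both quantities are therefore zero.

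If $X_1\in\fp$, then \eqref{fund} gives
\[
\tilde X_1\cdots\tilde X_i\varphi=\sum_{j=2}^i\tilde X_2\cdots\widetilde{[X_1,X_j]}\cdots\tilde X_i\varphi-X_1(\tilde X_2\cdots\tilde X_i\varphi).
\]
The same identity holds for $\Phi_\psi$ and the left invariant fields, so the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\al\in\Gamma(\cH_0M)$ satisfy $\tilde X^{m_0}\al=0$ for some $m_0$ and all $X\in\cC$. Then there is $s\in\Gamma(\cV M)$ with $\Pi s=\al$ and $\nabla s\in\Gamma(\mathcal KM)$.
\end{lemma}

\begin{proof}
We may assume $m_0>N$. Let $s$ be any lift of $\al$, and let $\varphi$ be the class of $\nabla s$ modulo $\K$. Suppose that $\varphi$ has values in $\overline\W^\ell$, which is automatic for $\ell=1$. It suffices to modify $s$ so that $\varphi$ has values in $\overline\W^{\ell+1}$.

For $X\in\cC$ and $\chi\in\overline\W$, the expression $B_j(X,\chi):=\Pi(-X)^j\chi(X)$ is well defined. By \eqref{iter},
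\begin{equation}\label{curved}
\sum_{i+j=m-1}B_j\bigl(X,(\tilde X^i\varphi)(u)\bigr)=0\qquad(m\ge m_0,\ X\in\cC,\ u\in\cG).
\end{equation}
Fix $u$, and choose $\psi$ as in Lemma \ref{lem:words}. For $r>0$ put $a_r=\exp((\log r)E)\in P$. This acts on $\fg_q$ by $r^q$, and on $\overline\W_q$ by $r^{q+c}$ for a constant $c$. Let $X\in\cC$ and $X_r=\Ad(a_r)X$. Expanding $X$ in homogeneous components, Lemma \ref{lem:words} shows that
\[
\lim_{r\to\infty}r^{\ell+c}a_r^{-1}(\tilde X_r^{\,i}\varphi)(u)=(L_X^i\Phi_\psi)(1)\mod\K .
\]
Also $B_j(X_r,\chi)=a_rB_j(X,a_r^{-1}\chi)$. So if we apply $r^{\ell+c}a_r^{-1}$ to equation \eqref{curved} for $X_r$ and let $r\to\infty$, we obtain $R_m(1,X)=0$ for $m\ge m_0$.

This identity is polynomial on $\fp_+\times\fg_-$, so it extends to the complexification of $\cC$. Thus Lemma \ref{lem:model} applies. Taking real parts and components of degree $\ell$, we get $\psi\in\K+\partial\V_\ell$.

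Hence the class of $\varphi$ in $\overline\W^\ell/\overline\W^{\ell+1}$ lies everywhere in the image of the $P$--homomorphism from $\V^\ell$ induced by $\partial$. So it is the image of a smooth equivariant function $s':\cG\to\V^\ell$. The formula for the tractor connection shows that $\nabla s'\equiv\partial s'$ modulo $\W^{\ell+1}$. Since $\ell\ge1$, the section $s-s'$ is a lift of $\al$, and it has the required property.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $(p:\cG\to M,\omega)$ be a parabolic geometry of type $(G,P)$, and let $\V$ be as in Section \ref{alg}. For a smooth section $\al$ of $\cH_0M$, the following are equivalent.
\begin{enumerate}
\item[(a)] The section $\al$ is polynomial in every normal frame.
\item[(b)] For all $u\in\cG$ and $X\in\fg_-$, the function $t\mapsto\al(\Fl^{\tilde X}_t(u))$ is a polynomial near $t=0$.
\item[(c)] There is $s\in\Gamma(\cV M)$ with $\Pi s=\al$ and $\nabla s\in\Gamma(\mathcal KM)$.
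\end{enumerate}
If these conditions hold, then $s$ is unique and
\begin{equation}\label{poly}
\al_u(X)=\Pi e^{-X}s(u)=\sum_{m=0}^{d}\frac{(-1)^m}{m!}\Pi X^ms(u),\qquad d=\lambda(h).
\end{equation}
If moreover $M$ is connected and $\al\ne0$, then $\al_u$ has degree exactly $d$ for all $u$ in a dense open subset of $\cG$. In particular, this applies to every non-zero normal solution.
\end{theorem}

\begin{proof}
Assume (c), let $X\in\fg_-$, and put $u_\tau=\Fl^{\tilde X}_\tau(u)$. Then
\[
\tfrac{d}{d\tau}\,\Pi e^{-(1-\tau)X}s(u_\tau)=\Pi e^{-(1-\tau)X}(\nabla s)(u_\tau)(X)=0 .
\]
This proves \eqref{poly} and (a). Uniqueness of $s$ follows from \eqref{inj}. Clearly (a) implies (b).

Assume (b). The closed sets $\{(u,X):(\tilde X^m\al)(u)=0\}$ cover $\cG\times\fg_-$. Let $O\subset M$ be open and non-empty. By Baire's theorem, one of these sets contains a non-empty open product $O_1\times O_2$ with $O_1\subset p^{-1}(O)$. As $(\tilde X^m\al)(u)$ is polynomial in $X$, we may take $O_2=\fg_-$.

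For $u\in O_1$, equation \eqref{equi} now gives $(\tilde X^m\al)(u)=0$ for all $X\in\Ad(e^Z)\fg_-$ with $Z\in\fp_+$ small. The dependence on $Z$ is polynomial, so this holds for all $X\in\cC$. Using \eqref{equi} again, it holds at all points over $p(O_1)$. Thus Lemma \ref{lem:lift} applies over $p(O_1)$.

By uniqueness, these local lifts fit together to a section $s$ satisfying (c) over a dense open subset of $M$. There, by \eqref{poly} and \eqref{inj}, $s(u)$ is a fixed linear function of the Taylor polynomial of order $d$ of $\al_u$ at $0$. The same formula defines a smooth function on all of $\cG$. By continuity, this function is equivariant and satisfies (c).

Finally, let $M$ be connected and $\al\neq0$. By \eqref{poly} and \eqref{inj}, $s$ vanishes at a point if and only if $\al$ vanishes near that point. So the zero set of $s$ is open and closed, hence empty, and $\al$ is non-zero on a dense open set. Let $u$ lie over this set. The part of degree $d$ of $\al_{ue^Z}$ is a non-zero multiple of $X\mapsto\Pi X^de^{-Z}s(u)$. By Proposition \ref{prop:deg}(2), it is non-zero for some $Z\in\fp_+$, and hence for a dense set of $Z$. So the open set of points $u$ for which $\al_u$ has degree $d$ is dense in $\cG$.
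\end{proof}

The right hand side of \eqref{poly} is a solution on the homogeneous model. Hence the comparison with the model in \cite[Section 2.6]{CGH}, and with it the description of zero loci, holds for all polynomial sections.

\subsection{The first BGG equation}\label{bgg}

Suppose now that the geometry is regular and normal. Let $\partial^*:\W\to\V$ be the Kostant codifferential. Each $\al\in\Gamma(\cH_0M)$ has a unique lift $L\al$ with $\partial^*\nabla L\al=0$. The first BGG operator maps $\al$ to the class $D\al$ of $\nabla L\al$ in the homology $H_1(\fp_+,\V)$, see \cite{CSS,CD}.

\begin{proposition}
Every polynomial section $\al$ satisfies $D\al=0$.
\end{proposition}

\begin{proof}
Complexify, and treat the irreducible summands of $\V$ separately. Let $\nu\in\V^*$ be a highest weight vector, of weight $\mu$. It factors through $\Pi$. Let $\beta$ be a simple root with $\beta(E)=1$, let $X$ be a root vector for $-\beta$, and put $r=\mu(\beta^\vee)$.

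By Kostant's theorem \cite{Ko}, the dual of $H_1(\fp_+,\V)$ is generated under $\fg_0$ by the functionals $\psi\mapsto\langle X^r\nu,\psi(X)\rangle$, one for each such $\beta$. By equivariance, it suffices to show that they vanish on $\psi=\nabla L\al$ at all points of $\cG$.

Up to sign, $\partial^*\psi=\sum_\gamma Y_\gamma\psi(X_\gamma)$ for dual bases of root vectors $Y_\gamma\in\fp_+$ and $X_\gamma\in\fg_-$. For reasons of weight, $Y_\gamma X^{j+1}\nu=0$ unless $\gamma=\beta$. For $j<r$, the vector $Y_\beta X^{j+1}\nu$ is a non-zero multiple of $X^j\nu$. So $\partial^*\psi=0$ implies $\langle X^j\nu,\psi(X)\rangle=0$ for $j<r$. As $X^{r+1}\nu=0$, equation \eqref{iter} for $L\al$ gives
\[
\langle\nu,\tilde X^{r+1}\al\rangle=\langle X^r\nu,\psi(X)\rangle .
\]
By \eqref{poly}, the left hand side equals $\langle X^{r+1}\nu,s\rangle=0$.
\end{proof}

\section{Polynomiality and normality}\label{s3}

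If $\K=0$, then by Theorem \ref{thm:main} the polynomial sections are exactly the normal solutions. We now determine when this vanishing holds for all $\V$. Up to the end of the proof of Theorem \ref{thm:class}, we work in the complex setting of Section \ref{model}.

\subsection{A criterion}

Let $\Omega$ be the open $P$--orbit in $G/P$. It meets $U$, so each of its points has the form $e^Xo$ with $X\in\cC$. For $y\in\Omega$ put
\[
T(y):=\operatorname{span}\{X+\fp:\ X\in\cC,\ e^Xo=y\}\subset\fg/\fp .
\]
These spaces form a $P$--homogeneous vector bundle over $\Omega$. We call $(\fg,\fp)$ \emph{full} if $T(y)=\fg/\fp$. The grading is called \emph{even} if $2E$ is the neutral element of an $\fsl_2$--triple, compare \cite{BW}.

\begin{lemma}\label{lem:full}
(1) The pair $(\fg,\fp)$ is full if and only if $\K=0$ for every irreducible representation.

(2) If the grading is even, then $(\fg,\fp)$ is full.

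(3) The grading defined by a minimal parabolic subalgebra of a real form of $\fg$ is even.
\end{lemma}

\begin{proof}
(1) View $\V$ as the space of holomorphic sections of $\cH$. Then $\psi\in\K$ means that $\psi(X)$ vanishes at $e^Xo$ for all $X\in\cC$. If the pair is full, all values of such a $\psi$ vanish on $\Omega$, so $\psi=0$.

If it is not full, take a non-zero rational section of the annihilator of $T$ and clear denominators. This gives $0\ne\psi\in(\fg/\fp)^*\otimes\V$, where $\V$ is the irreducible space of sections of a line bundle. The section $\psi(X)$ vanishes at $e^Xo$ whenever $X\in\cC$ and $e^Xo\in\Omega$. By density, $\psi\in\K$.

(2) Let $X_{-1}$ be the $\fg_{-1}$--component of $X\in\fg_-$. By $\fsl_2$--theory, $X_{-1}^N:\V_N\to\V_0$ is bijective for some $X$, and hence for generic $X$. For $\psi\in\K$ we have $\Pi X^N\psi(X)=0$. So the $\V_N$--component of $\psi(X)$ vanishes for generic $X\in\fg_-$, and hence for all $X$. The values of all elements of $\K$ span a $\fp$--submodule of $\V$. If it were non-zero, it would meet $\V_N$. Thus $\K=0$.

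(3) For each simple restricted root $\beta_i$, choose root vectors $Y_i$ and $X_i$ for $\pm\beta_i$ with $[Y_i,X_i]=\beta_i^\vee$. Then $[Y_i,X_j]=0$ for $i\neq j$. Writing $2E=\sum c_i\beta_i^\vee$, we obtain the triple $(\sum c_iY_i,\,2E,\,\sum X_i)$.
\end{proof}

We describe parabolic subalgebras of $\fsl_n$ by their \emph{type}, that is, the sequence $(n_1,\dots,n_r)$ of block sizes. Apply the lemma to the split forms, to $\fso(4,1)$, $\fso(5,1)$ and $\mathfrak{su}(3,1)$, and to the rank one form of $F_4$. We see that the following are full:
\begin{itemize}
\item all Borel subalgebras;
\item the stabiliser of a null line in $\fso_5$;
\item the types $(2,2)$ and $(1,2,1)$ in $\fsl_4$;
\item the parabolic subalgebra of $F_4$ for which $E$ is a multiple of a short root.
\end{itemize}

\subsection{Reduction to small rank}

Choose a Cartan subalgebra in $\fg_0$ and positive roots that are non-negative on $E$. Let $w_0$ be the longest element of the Weyl group, and take $y=w_0o\in\Omega$. Then $T(y)$ is invariant under the maximal torus, so it is a sum of root spaces. We say that a root $\beta$ with $\beta(E)>0$ is \emph{reached} if $T(y)$ contains the root space of $-\beta$. Equivalently, some $X\in\cC$ with $e^Xo=y$ has a non-zero component in that root space.

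A closed subsystem of the root system is called \emph{admissible} if the longest element of its Weyl group maps $o$ to $y$. This holds in particular if its Weyl group contains $w_0$. Each irreducible component of a subsystem inherits a parabolic subalgebra from $\fp$.

\begin{lemma}\label{lem:red}
If a root is reached in a component of an admissible subsystem, then it is reached in $\fg$.
\end{lemma}

\begin{proof}
The orbit of $o$ under the corresponding subgroup is the product of the flag manifolds of the components. By admissibility, $y$ corresponds to the points $y_j$ defined by their longest elements. For each component, choose an element $X_j$ of its cone such that $e^{X_j}$ maps the base point to $y_j$. Then $X=\sum X_j$ lies in $\cC$, and $e^Xo=y$. One of the $X_j$ can be chosen with a non-zero component in the required root space.
\end{proof}

\begin{lemma}\label{lem:small}
(1) The types $(1,1,2)$ and $(2,1,1)$ in $\fsl_4$ are full.

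(2) For the types $(2,2,1)$ and $(1,1,2,1)$ in $\fsl_5$, the root $\eps_2-\eps_3$ is reached.

(3) For the stabiliser in $\fsp_6$ of an isotropic plane $F$, or of a flag $\ell\subset F$, the roots $\eps_1\pm\eps_3$ and $\eps_2\pm\eps_3$ are reached.
\end{lemma}

\begin{proof}
In each case we give $X\in\fg_-$ with $e^Xo\in\Omega$. We then read off its entries in a basis $(e_i)$ in which the flags $o$ and $e^Xo$ are the standard flag and its image under $w_0$. The original basis is denoted by $(v_i)$, and primes denote images under $e^X$.

(1) By duality it suffices to treat $(1,1,2)$. Let $Xv_1=v_2+v_3$, $Xv_2=v_4$ and $Xv_3=Xv_4=0$. Take $e_1=v_1$, $e_2=v_2$, $e_3=v_1'+v_2'$ and $e_4=v_1'$. Then
\[
Xe_1=-e_1+\tfrac12e_2-\tfrac12e_3+\tfrac32e_4,\qquad Xe_2=-e_2+e_3-e_4 .
\]
So all five components of $X$ in $\fg/\fp$ are non-zero.

(2) Let $Xv_1=v_3$, $Xv_2=v_4+v_5$, $Xv_3=v_5$ and $Xv_4=Xv_5=0$. Put $F=\langle v_1,v_2\rangle$ and $H=\langle v_1,\dots,v_4\rangle$. Then $F\cap F'=0$, $v_1\notin H'$ and $v_1'\notin H$, so the flags are in general position. The vector $e_2$ spans $F\cap H'$, so we may take $e_2=2v_1+v_2$. Furthermore,
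\[
\langle e_1,e_2,e_4,e_5\rangle=F+F'=\langle v_1,\ v_2,\ v_3+\tfrac12v_5,\ v_4+v_5\rangle .
\]
This space does not contain $Xe_2=2v_3+v_4+v_5$, so the $e_3$--component of $Xe_2$ is non-zero.

(3) Write $\C^6=F\oplus F_0\oplus F^*$. Let $X$ be generic in the negative part of the grading of $\fsp_6$ defined by this decomposition. It lies in $\fg_-$ in both cases, and it induces isomorphisms $F\to F_0\to F^*$ on the graded pieces. The symplectic pairing of $a$ and $b'$, for $a,b\in F$, is a bilinear form with generic symmetric part. So the flags are in general position.

We have $(F+F')\cap F^*=0$. For $0\ne a\in F$ the vector $X^2a$ is a non-zero element of $F^*$, and hence
\[
Xa=(a'-a)-\tfrac12X^2a\notin F+F' .
\]
Thus $Xe_1$ and $Xe_2$ have non-zero components in the plane $(F+F')^\perp$. In a generic symplectic basis of this plane, all four coordinates are non-zero.
\end{proof}

Together with the list after Lemma \ref{lem:full}, this shows that all parabolic subalgebras of $\fsl_2$, $\fsl_3$ and $\fsl_4$ are full, except possibly the types $(1,2)$, $(1,3)$ and their reverses.

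\subsection{The classification}

\begin{definition}
A complex simple Lie algebra with a parabolic subalgebra is \emph{exceptional} if the pair is isomorphic to one of the following:
\begin{enumerate}
\item $\fsl_n$ with type $(n_1,\dots,n_r)$, where $r\geq2$ and $\max(n_1,n_r)>n/2$;
\item $\fsp_{2n}$, $n\ge2$, with the stabiliser of a line;
\item $\fso_{2n+1}$ with $n$ even, or $\fso_{2n}$ with $n$ odd, with the stabiliser of an isotropic $n$--plane;
\item $E_6$ with a $|1|$--grading.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:class}
The module $\K$ vanishes for every irreducible representation of $\fg^\C$ if and only if no simple ideal of $\fg^\C$, with its induced parabolic subalgebra, is exceptional.

In that case, for any parabolic geometry of type $(G,P)$ and any $\V$, a section of $\cH_0M$ is a normal solution if and only if it is polynomial in every normal frame.
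\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem \ref{thm:main}. Since $T(y)$ is the direct sum of the corresponding spaces for the simple ideals, we may assume that $\fg$ is complex simple. By Lemma \ref{lem:full}, we must show that the full pairs are the non-exceptional ones.

Suppose first that the pair is not exceptional, and let $\beta$ be a root with $\beta(E)>0$. We show that $\beta$ is reached, using Lemma \ref{lem:red} throughout. We write $E_i=\eps_i(E)$ in the usual coordinates.

\smallskip
\emph{The case $w_0=-1$.}
Let $n$ be the rank. In the types $A_1$, $B_{2m+1}$, $D_{2m}$, $G_2$, $E_7$ and $E_8$, every root belongs to a set of $n$ pairwise strongly orthogonal roots. The same holds for the long roots of $B_{2m}$, $C_n$ and $F_4$. Such a set defines an admissible subsystem $A_1^n$, so these roots are reached.

A short root $\beta$ of $B_{2m}$, $C_n$ or $F_4$ lies in an admissible subsystem $B_2\times A_1^{n-2}$. The factor $B_2$ is full unless one of its long roots vanishes on $E$.

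In $B_{2m}$ and $F_4$, choose coordinates with $\beta=\eps_i$. The factor $B_2$ can be spanned by $\eps_i$ and any other $\eps_j$, so we are done unless all $|E_j|$ are equal. For $B_{2m}$ that is the exceptional case. For $F_4$ it means that $E$ is a multiple of a short root, and we know that this pair is full.

In $C_n$ we have $\beta=\eps_i\pm\eps_j$, and we are done unless $E_j=0\ne E_i$. As the pair is not exceptional, there is another index $i'$ with $E_{i'}\neq0$. Apply Lemma \ref{lem:small}(3) to the admissible subsystem $C_3\times A_1^{n-3}$ with $C_3$ on the indices $i,i',j$.

\smallskip
\emph{Type $D_n$ with $n$ odd.}
Here $w_0$ changes the signs of the first $n-1$ coordinates. Roots that do not involve $\eps_n$ lie in an admissible $A_1^{n-1}$. Let $\beta=\eps_i\pm\eps_n$. As the pair is not exceptional, there is $i'\ne i,n$ such that $|E_i|$, $|E_{i'}|$ and $|E_n|$ are not all equal. Use the admissible subsystem $D_3\times A_1^{n-3}$ with $D_3$ on these three indices. The factor $D_3=A_3$ is not of type $(1,3)$ or $(3,1)$, so it is full.

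\smallskip
\emph{Type $E_6$.}
The roots fixed by $-w_0$ form a subsystem $D_4$ whose longest element is $w_0$. In Bourbaki's numbering, its central simple root is $\al_2$, and its other simple roots are
\[
\al_4,\qquad\al_3+\al_4+\al_5,\qquad\al_1+\al_3+\al_4+\al_5+\al_6 .
\]
All roots of this $D_4$ that are positive on $E$ are reached. No root is orthogonal to $D_4$, since $-w_0$ preserves positivity. So for any other root $\beta$, the roots in the span of $D_4$ and $\beta$ form an admissible $D_5$. Thus $\beta$ is reached unless this $D_5$ is exceptional.

Suppose that it is. Then the projection of $E$ to the span of $D_5$ has five coordinates of equal, non-zero absolute value, and $D_4$ is obtained by omitting one coordinate. Hence $E$ vanishes on $\al_2$ and on two of the three displayed roots. It follows that $E$ vanishes on $\al_2,\dots,\al_5$. As the grading is not a $|1|$--grading, we have $\al_1(E)=\al_6(E)=1$. But then $E$ is fixed by $-w_0$, so the omitted coordinate is zero. This is a contradiction.

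\smallskip
\emph{Type $A_{n-1}$.}
Write $a'=n+1-a$. Let $\beta=\eps_a-\eps_b$ and $J=\{a,b,a',b'\}$. The roots with both indices in $J$, together with the roots $\eps_c-\eps_{c'}$ for $c\notin J$, form an admissible subsystem. So $\beta$ is reached unless the type induced on $J$ is $(1,2)$, $(1,3)$ or a reverse of these.

By duality we may assume that it is $(1,2)$ or $(1,3)$. Then $a<b<a'$, and $b,b',a'$ lie in one block, which does not contain $a$. This block cannot be the last one, for it would then have size greater than $n/2$. Hence $a'<n$ and $a>1$.

Now take the roots with both indices in $\{1,a,b,a',n\}$, together with the roots $\eps_c-\eps_{c'}$ for $c\notin J\cup\{1,n\}$. The longest element of this subsystem differs from $w_0$ at most by the transposition of $b$ and $b'$, which fixes $o$. So the subsystem is admissible. Its factor $A_4$ has type $(2,2,1)$ or $(1,1,2,1)$, and Lemma \ref{lem:small}(2) applies.

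\smallskip
\emph{Exceptional pairs are not full.}
Consider first $\fsl_n$, where by duality we assume $n_r>n/2$, and also $\fsp_{2n}$ and $\fso_{2n+1}$. Let $F$ be the largest proper member of the flag $o$, which is a line for $\fsp_{2n}$ and an $n$--plane for $\fso_{2n+1}$. We claim that
\begin{equation}\label{confined}
XF\subset F+e^XF\qquad\text{for }X\in\fg_-\text{ with }e^Xo\in\Omega .
\end{equation}
For $\fsl_n$, the maps $X$ and $e^X-1$ have the same image, and both annihilate a complement of $F$. This gives \eqref{confined}. For $\fsp_{2n}$ it follows from $X^2=0$.

For $\fso_{2n+1}$, write $\C^{2n+1}=F\oplus\C z\oplus F^*$. Then $Xa=\xi(a)z+Ba$ for $a\in F$ and $Xz=-\xi$, where $\xi\in F^*$ and $B:F\to F^*$ is skew. As $n$ is even, we may assume by continuity that $B$ is invertible. The vector $a=B^{-1}\xi$ satisfies $\xi(a)=0$, so $e^Xa-a=\xi$. Hence $X^2F\subset\C\xi\subset F+e^XF$, and \eqref{confined} follows from $X^3=0$.

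By conjugation, \eqref{confined} extends to $\cC$. In all three cases $F+e^XF$ is a proper subspace, determined by the point $e^Xo$, whereas $\fg F$ is the whole space. So $T(y)\neq\fg/\fp$.

The remaining pairs are $|1|$--graded, and the simple root of degree one is not fixed by $-w_0$. Hence its root vector $Z\in\fp_+$ lies in the isotropy algebra of $y$. Let $X\in\cC$ with $e^Xo=y$, so that $\Ad(e^{-X})Z\in\fp$. Conjugating $X$ into $\fg_{-1}$ by an element of $P$, we see that $(\ad X)^2Z=0$. By the Jacobson--Morozov theorem, $X$ lies in the image of $(\ad X)^2$. So $X$ is orthogonal to $Z$ for the Killing form, and again $T(y)\neq\fg/\fp$.
\end{proof}

\subsection{Nilpotent flows}

The normal frames involve only the fields $\tilde X$ with $X\in\fg_-$, whose flows project to the distinguished curves of \cite{CSZ}. If we allow all nilpotent $X$, there are no exceptions.

\begin{corollary}\label{cor:nil}
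On any parabolic geometry, $\al\in\Gamma(\cH_0M)$ is a normal solution if and only if $t\mapsto\al(\Fl^{\tilde X}_t(u))$ is a polynomial near $t=0$ for all $u\in\cG$ and all nilpotent $X\in\fg$.
\end{corollary}

\begin{proof}
If $\al=\Pi s$ with $s$ parallel, the function in question is $\Pi e^{-tX}s(u)$, which is a polynomial.

Conversely, let $\fq\subset\fp$ be a minimal parabolic subalgebra with nilradical $\fq_+$, and let $Q$ be its normaliser in $P$. Then $(\cG\to\cG/Q,\omega)$ is a parabolic geometry of type $(G,Q)$. The image of $\al$ in $\V/\fq_+\V$ satisfies condition (b) of Theorem \ref{thm:main} for this geometry, and $\K=0$ by Lemma \ref{lem:full}. So this image has a $Q$--equivariant lift $s:\cG\to\V$ with $\tilde Xs=-Xs$ for all $X\in\fg$.

This equation makes $s$ equivariant under the identity component $P^0$ of $P$. Since $P^0$ acts transitively on the minimal parabolic subalgebras contained in $\fp$, we have $P=P^0Q$. Thus $s$ is a parallel section of $\cV M$. The values of $\Pi s-\al$ span a $P$--submodule of $\HH_0$ that lies in the kernel of the projection onto $\V/\fq_+\V$. As $\HH_0$ is irreducible, $\Pi s=\al$.
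\end{proof}

\section{Examples and applications}\label{s4}

\subsection{The degree for classical types}

For $|1|$--gradings and for even gradings we have $d=N$. So for projective, conformal and CR structures the bound of \cite{CGH} is already optimal, and it is attained by every non-zero normal solution. In general the two numbers differ.

For contact projective structures, $\fg=\fsp(2n,\R)$, and a generic element of $\fg_-$ has rank two and square zero. So $h=(1,1,0,\dots,0)$. For the highest weight $(\lambda_1\ge\dots\ge\lambda_n)$ we get
\[
d=\lambda_1+\lambda_2,\qquad N=2\lambda_1 .
\]
In particular, $d=N/2$ for the symmetric powers of the standard representation.

In $\fsl_n$, the Jordan type of the Richardson orbit is the transpose of the partition formed by the block sizes \cite[Section 7.2]{CM}. Generalised path geometries have type $(1,1,m)$. For $m\ge2$ this gives
\[
d=2(\lambda_1-\lambda_n),\qquad N=d+\lambda_2-\lambda_{n-1}.
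\]
Next consider the $|k|$--grading of type $(m,1,\dots,1,m)$, with $\V=\Lambda^m\R^n$. Then $N=mk$, and the Jordan type is $(k+1,2,\dots,2)$. The degree $d$ is the sum of the $m$ largest eigenvalues of $h$ on $\C^n$, so $d\le m+k^2$. Hence $d/N\to1/k$ as $m\to\infty$, and the lower bound in Proposition \ref{prop:deg}(3) is asymptotically sharp for every $k$.

\subsection{Generic distributions in dimension five}

For $(2,3,5)$ distributions, $\fg$ is the split form of $G_2$, and $E$ takes the value $1$ on the short simple root $\al_1$ and $0$ on $\al_2$. The Richardson orbit has dimension $2\dim\fg_-=10$, so it is the subregular orbit. Its characteristic satisfies $\al_1(h)=0$ and $\al_2(h)=2$. For $\lambda=a(2\al_1+\al_2)+b(3\al_1+2\al_2)$ we obtain
\[
d=2a+4b,\qquad N=4a+6b .
\]
Thus non-zero normal solutions for the adjoint representation have degree four, where the earlier bound was six.

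For the seven-dimensional representation, Sagerschnig and Willse \cite[Theorem 1]{SW} proved that all solutions are normal, and that they are the almost Einstein scales of the induced conformal structure. Combining this with Theorems \ref{thm:main} and \ref{thm:class}, a density of the relevant weight is an almost Einstein scale if and only if it is polynomial in every normal frame of the distribution. These polynomials have degree at most two.

\subsection{A polynomial section that is not normal}\label{proj}

Consider projective structures in dimension $n$, with $\V=S^2\R^{(n+1)*}$. Then $\cH_0M$ is the density bundle $\mathcal E(2)$. This is one of the equations for which \cite{GST} obtains first integrals without normality.

Let $e_0$ span the line stabilised by $P$, so that $\Pi v=v(e_0,e_0)$. Each $X\in\cC$ has square zero, and hence
\[
\Pi e^{-X}v=v(e_0+Xe_0,\,e_0+Xe_0).
\]
The elements of $(\fg/\fp)^*\otimes\V_2$ are tensors $\psi_{abc}=\psi_{a(bc)}$. The formula shows that such a tensor lies in $\K$ if and only if $\psi_{(abc)}=0$.

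Take the projective structure of a Riemannian metric $g$, with Schouten tensor $\mathsf P=\Ric/(n-1)$. Let $\sigma\neq0$ be a parallel section of $\mathcal E(2)$. The tractor connection induced from \cite{BEG} is
\[
\nabla_a(\tau,\mu_b,\rho_{bc})=\bigl(\nabla_a\tau-2\mu_a,\ \nabla_a\mu_b+\mathsf P_{ab}\tau-\rho_{ab},\ \nabla_a\rho_{bc}+2\mathsf P_{a(b}\mu_{c)}\bigr).
\]
So $s=(\sigma,0,\sigma\mathsf P_{bc})$ satisfies $\nabla_as=(0,0,\sigma\nabla_a\mathsf P_{bc})$. If $\nabla_{(a}\Ric_{bc)}=0$, then $\sigma$ is polynomial by Theorem \ref{thm:main}. By the uniqueness of $s$, it is then normal only if $\nabla\Ric=0$.

The standard left invariant metric on the three-dimensional Heisenberg group has $\Ric=-\frac12g+\theta\otimes\theta$, where $\theta$ is a unit Killing one--form with $d\theta\neq0$. Hence $\nabla_{(a}\Ric_{bc)}=0$ and $\nabla\Ric\neq0$. On this projective manifold, $\sigma$ is polynomial in every normal frame without being a normal solution. So condition (c) of Theorem \ref{thm:main} cannot in general be replaced by $\nabla s=0$.

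\begin{thebibliography}{99}

\bibitem{BEG} T.N. Bailey, M.G. Eastwood and A.R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{BW} K. Baur and N. Wallach, \emph{Nice parabolic subalgebras of reductive Lie algebras}, Represent. Theory \textbf{9} (2005), 1--29.

\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem{CD} D.M.J. Calderbank and T. Diemer, \emph{Differential invariants and curved Bernstein--Gelfand--Gelfand sequences}, J. Reine Angew. Math. \textbf{537} (2001), 67--103.

\bibitem{CGH-proj} A. \v Cap, A.R. Gover and M. Hammerl, \emph{Projective BGG equations, algebraic sets, and compactifications of Einstein geometries}, J. London Math. Soc. \textbf{86} (2012), 433--454.

\bibitem{CGH} A. \v Cap, A.R. Gover and M. Hammerl, \emph{Normal BGG solutions and polynomials}, Internat. J. Math. \textbf{23} (2012), 1250117; arXiv:1201.0799.

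\bibitem{CGH-hol} A. \v Cap, A.R. Gover and M. Hammerl, \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, Duke Math. J. \textbf{163} (2014), 1035--1070.

\bibitem{CS} A. \v Cap and J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{CSS} A. \v Cap, J. Slov\'ak and V. Sou\v cek, \emph{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math. \textbf{154} (2001), 97--113.

\bibitem{CSZ} A. \v Cap, J. Slov\'ak and V. \v Z\'adn\'\i k, \emph{On distinguished curves in parabolic geometries}, Transform. Groups \textbf{9} (2004), 143--166.

\bibitem{CM} D.H. Collingwood and W.M. McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem{ES} M.G. Eastwood and J. Slov\'ak, \emph{Semiholonomic Verma modules}, J. Algebra \textbf{197} (1997), 424--448.

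\bibitem{GST} A.R. Gover, D. Snell and A. Taghavi-Chabert, \emph{Distinguished curves and integrability in Riemannian, conformal, and projective geometry}, arXiv:1806.09830.

\bibitem{GZ} J. Gregorovi\v c and L. Zalabov\'a, \emph{First BGG operators via homogeneous examples}, arXiv:2107.10668.

\bibitem{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Ri} R.W. Richardson, \emph{Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. London Math. Soc. \textbf{6} (1974), 21--24.

\bibitem{SW} K. Sagerschnig and T. Willse, \emph{The almost Einstein operator for $(2,3,5)$ distributions}, arXiv:1705.00996.

\end{thebibliography}

\end{document}
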